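\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\title[The Einstein relation by time reversal]{The Metropolis algorithm on a disordered tree: The Einstein relation by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Put i.i.d.\ bounded marks on the edges of a regular tree, and let $S(v)$ be the sum of the marks between the root and $v$. Maillard and Zeitouni proved an Einstein relation for the growth rate of $S$ along the Metropolis algorithm, settling a conjecture of Aldous. We give a short and elementary proof. We cut the trajectory at the moves along edges that are proposed only once, and reverse time within one piece. This gives an exact formula for the growth rate, from which the Einstein relation can be read off. The formula also shows that the growth rate is positive at every positive temperature below the reversible one.
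\end{abstract}

\maketitle

\section{Introduction}

A branching random walk assigns to each vertex $v$ of a regular tree the sum $S(v)$ of independent marks along the path from the root. Aldous \cite{Aldous} used this landscape to test algorithms that search for large values of a function. One of these is the Metropolis algorithm, which proposes a random neighbor of its current position and accepts it with a probability depending on the change in $S$ and on a temperature. He asked whether the temperature can be chosen so that $S$ grows linearly along the trajectory, as soon as the maximum of $S$ grows linearly with the depth.

Under a symmetry assumption on the marks, the growth rate vanishes at one distinguished temperature. Maillard and Zeitouni \cite{MZ} answered the question by showing that its derivative there, with respect to the inverse temperature, is half the asymptotic variance of $S$ along the trajectory, and that this variance is positive. We derive this \emph{Einstein relation} from an identity that holds at all temperatures.

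\subsection{The model and the main result}

Consider the infinite tree in which every vertex has degree $d\ge3$, with a root $\rho$. Write $\vec v$ for the parent of $v\neq\rho$. The \emph{subtree of $v$} consists of $v$ and its descendants, and its edges are said to be \emph{below} $v$. The environment $\omega$ is a family of independent copies $X(\vec v,v)$ of a random variable $X$, called marks. Its law is $\P$, with expectation $\E$. We put $X(v,\vec v)=-X(\vec v,v)$ and define $S$ by $S(\rho)=0$ and $S(y)-S(x)=X(x,y)$ for neighbors $x,y$. Throughout, $X$ is not almost surely zero and satisfies the hypotheses of \cite{MZ}:
\begin{itemize}
\item[(XS)] $|X|\le g$ for a constant $g$.
\item[(XR)] For some $\beta_0>0$, $\E[e^{\beta_0X}f(X)]=\E[f(-X)]$ for every bounded measurable $f$.
\item[(XM)] $(d-1)\inf_{t\ge0}\E[e^{tX}]>1$.
\end{itemize}
By (XR), $X$ takes both signs. The acceptance rule is a function $h\colon[0,\infty)\to[0,1]$ with the following properties, labeled as in \cite{MZ}:
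\begin{itemize}
\item[(H1)] $h$ is nondecreasing, $h(0)=0$ and $h(x)\to1$ as $x\to\infty$.
\item[(H3)] $h(x)=xh(1/x)$ for $x>0$.
\end{itemize}
These give $h(x)\le h(y)\le (y/x)h(x)$ for $0<x<y$, so $h$ is continuous and positive on $(0,\infty)$. The smoothness hypothesis (H2) of \cite{MZ} will not be needed.

For $\beta\in\R$, put $b=\beta_0+\beta$ and $a(x)=h(e^{bx})$. By (H3),
\begin{equation}\label{eq:balance}
a(-x)=e^{-bx}a(x).
\end{equation}
The Metropolis algorithm $(V_n)_{n\ge0}$ runs as follows. At step $n\ge1$ it chooses a neighbor $y$ of $V_{n-1}$ uniformly, and we say that it \emph{tests} the unoriented edge $e_n=\{V_{n-1},y\}$. It moves to $V_n=y$ with probability $a(X(V_{n-1},y))$, and otherwise $V_n=V_{n-1}$. We write $P^v_\omega$ and $E_\omega^v$ for the quenched law and expectation when $V_0=v$. The annealed law $\PP_\beta$, with expectation $\EE_\beta$, is the joint law of the environment and of the algorithm started at $\rho$. Let $S_n=S(V_n)$.

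\begin{theorem}\label{th:main}
Under the above hypotheses, the following hold.
\begin{enumerate}
\item The limit $\sigma^2=\lim_{n\to\infty}\EE_0[S_n^2]/n$ exists and lies in $(0,\infty)$. Under $\PP_0$, $S_n/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$.
\item For every $\beta\in\R$, $S_n/n$ converges $\PP_\beta$-almost surely to a constant $v_\beta$, and
\[
\lim_{\beta\to0}\frac{v_\beta}{\beta}=\frac{\sigma^2}{2}.
\]
\item $v_0=0$, and $\beta v_\beta>0$ for every $\beta\ne0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (1) and (2) are Theorem 1.1 of \cite{MZ}, and part (3) is a by-product of our proof. The first part is printed in \cite{MZ} as almost sure convergence of $S_n^2/n$ to a positive constant. This cannot hold literally, since $S_n^2/n$ converges in law to the square of a nondegenerate Gaussian variable. The proof in \cite{MZ} takes $\sigma^2$ from Theorem 2.1 there, where it is defined as $\lim\EE_0[S_n^2]/n$, and we have stated the result accordingly. The case $X=0$, in which $\sigma^2=0$, is implicitly excluded in \cite{MZ}.
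\end{remark}

\subsection{Related works}

The only earlier proof that we know is that of \cite{MZ}. It first establishes a weak Einstein relation at times of order $\beta^{-2}$ by the method of Lebowitz and Rost \cite{LR}. This requires ergodicity of the environment seen from the particle, the Kipnis--Varadhan theorem, an expansion of the likelihood ratio and a joint martingale central limit theorem. It then passes to infinite time by uniform bounds on regeneration times. Those bounds rest on small deviation and second moment estimates for the branching random walk, a lemma of Grimmett and Kesten, and occupation time estimates. None of these tools is used here.

We do keep from \cite{MZ} the plan of bounding regeneration times uniformly in $\beta$, together with three devices used there: transience along a ray on which $S$ grows linearly (see also \cite{Aldous}), amplification of an estimate through independent subtrees (see also \cite{Aid08}), and repeated trials at newly visited vertices (see also \cite{PZ}). The link between (XR) and reversibility is due to Aldous \cite{Aldous}.

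The other ideas also have precedents. Regeneration on trees is developed in \cite{LPP}. Regeneration times defined through examined edges appear for dynamical percolation in \cite{PSS}. For that model, Andres, Gantert, Schmid and Sousi \cite{AGSS} obtain positivity of the speed and the Einstein relation by a change of measure on one regeneration block. A\"{\i}d\'ekon \cite{Aid14} combines time reversal with re-rooting for biased walks on Galton--Watson trees. Our symmetry is a fluctuation relation of Gallavotti--Cohen type. That such relations lead to linear response formulas is well known \cite{Gal,LS}, as is their expression through a hyperbolic tangent \cite{MK}, and they are studied for regenerative processes in \cite{FS}. Finally, the square root of a superharmonic function, which we use in Lemma~\ref{lem:return}, is a standard tool for Hardy inequalities \cite{KPP}. No result of these papers is assumed below.

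\subsection{Overview of the proof and plan of the paper}

We cut the trajectory whenever it moves along an edge that it tests at no other time. Apart from the first, the pieces have i.i.d.\ durations and increments of $S$, distributed as a pair $(T,Y)$. The cutting rule does not depend on the direction of time, and this leads to
\begin{equation}\label{eq:formula}
v_\beta=\frac{\EE_\beta[Y\tanh(\beta Y/2)]}{\EE_\beta[T]},
\qquad
\sigma^2=\frac{\EE_0[Y^2]}{\EE_0[T]}.
\end{equation}
To let $\beta\to0$ we need uniform moment bounds on $T$. They all come from one estimate: the algorithm is unlikely to be at the same vertex at two distant times.

Section~\ref{sec:fluct} contains the time reversal, and Section~\ref{sec:return} the return estimate. Section~\ref{sec:reg} combines them to prove \eqref{eq:formula} and the theorem.

\section{The fluctuation relation}\label{sec:fluct}

This section concerns a fixed number $n\ge1$ of steps. A \emph{history} is a sequence $\gamma=(x_0,f_1,x_1,\dots,f_n,x_n)$ in which $x_{k-1}$ and $x_k$ are endpoints, possibly equal, of the edge $f_k$. Call $k$ a \emph{cut} of $\gamma$ if $x_k\ne x_{k-1}$ and $f_j\neq f_k$ for all $j\ne k$. Let $\Gamma_n=(V_0,e_1,\dots,e_n,V_n)$ be the history of the algorithm and $R_n$ its set of cuts. Define
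\[
B_n=\bigl\{R_n=\{1,n\}\bigr\},\qquad Z_n(\lambda)=\EE_\beta[e^{\lambda S_n};B_n].
\]
In particular, $B_1=\{V_1\ne\rho\}$ and $Z_1>0$.

\begin{proposition}\label{prop:fluct}
For all $\beta,\lambda\in\R$ and $n\ge1$, we have $Z_n(\lambda)=Z_n(-\beta-\lambda)$.
\end{proposition}

\begin{proof}
The probability $p_\omega(\gamma)=P^{x_0}_\omega(\Gamma_n=\gamma)$ is a product over the steps. A move from $x$ to $y$ contributes $a(X(x,y))/d$, and a rejected proposal of that move contributes $(1-a(X(x,y)))/d$. Let $\bar\gamma$ be $\gamma$ read backwards. Rejections contribute the same factors to $\gamma$ and $\bar\gamma$. Hence, if $\gamma$ leads from $\rho$ to $v$, then \eqref{eq:balance} gives
\[
p_\omega(\bar\gamma)=e^{-bS(v)}p_\omega(\gamma).
\]

Fix $v$ and an automorphism $\phi$ of the unrooted tree that exchanges $\rho$ and $v$. The map $\gamma\mapsto\gamma^*=\phi(\bar\gamma)$ permutes the histories of length $n$ from $\rho$ to $v$ whose set of cuts is $\{1,n\}$. Define an environment $\omega^*$ by $X^*(\phi x,\phi y)=X(x,y)$. Then $S^*(v)=-S(v)$ and $p_{\omega^*}(\gamma^*)=p_\omega(\bar\gamma)$.

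By (XR), weighting $\P$ by $e^{\beta_0S(v)}$ has the same effect as changing the signs of the marks on the path from $\rho$ to $v$. These are exactly the edges whose orientation changes when the root is moved to $v$. So $\omega^*$ has law $\P$ under the weighted measure, and therefore
\[
\E\bigl[e^{\lambda S(v)}p_\omega(\gamma^*)\bigr]
=\E\bigl[e^{\beta_0S(v)}e^{\lambda S^*(v)}p_{\omega^*}(\gamma^*)\bigr]
=\E\bigl[e^{-(\beta+\lambda)S(v)}p_\omega(\gamma)\bigr].
\]
Sum over the above histories $\gamma$, and then over $v$.
\end{proof}

The product formula for $p_\omega(\gamma)$ and dominated convergence also show that the $\PP_\beta$-expectation of a fixed bounded function of $(\omega,\Gamma_n)$ is continuous in $\beta$.

\section{Estimates on return probabilities}\label{sec:return}

From now on $\beta$ ranges over a set $J$, which is either $[-\beta_0/2,\beta_0/2]$ or an arbitrary single point. The constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $J$, $d$, $h$ and the law of $X$. Fix $\kappa>0$ such that $a(x)/d\ge\kappa$ for $|x|\le g$ and $\beta\in J$, so that each move to a neighbor has probability at least $\kappa$. The aim of this section is the following bound.

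\begin{lemma}\label{lem:return}
For all $s\ge0$, $m\ge1$ and $\beta\in J$,
\[
\PP_\beta(V_t=V_s\text{ for some }t\ge s+m)\le C(s+m)e^{-cm^c}.
\]
\end{lemma}

We begin with the escape probabilities
\[
\pi(v)=P^v_\omega(\text{the edge $\{\vec v,v\}$ is never tested}),\qquad v\ne\rho.
\]
The variable $\pi(v)$ depends only on the marks below $v$, and its law does not depend on $v$. Put $q=\E[\pi(v)]$.

\begin{lemma}\label{lem:escape}
For $\beta\in J$ and $0<\delta\le1$, we have $q\ge c$ and $\P(\pi(v)<\delta)\le C\exp(-c\delta^{-c})$.
\end{lemma}

\begin{proof}
We first find $\ep\in(0,1)$ such that
\begin{equation}\label{eq:eps}
\P(\pi(v)\ge\ep)\ge\ep\qquad\text{for all }\beta\in J.
\end{equation}
Give each edge $\{x,y\}$ below $v$ the conductance $e^{b(S(x)-S(v))}a(X(x,y))$, which is symmetric by \eqref{eq:balance}. Join $v$ to an absorbing vertex by a unit conductance, absorption representing a test of $\{\vec v,v\}$. Until that test, and up to holding times, the algorithm is the random walk on this network. Thus $\pi(v)=1/(1+r)$, where $r$ is the effective resistance from $v$ to infinity in its subtree; moreover, $r$ is at most the sum of the resistances along any ray \cite[Chapter 2]{LP}. If $J=\{-\beta_0\}$, then $r=h(1)^{-1}\sum_{j\ge1}(d-1)^{-j}$ and \eqref{eq:eps} holds. Otherwise $b$ has constant sign on $J$ and is bounded away from $0$.

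Suppose that $b>0$, and let $\Sigma_k$ be a sum of $k$ independent copies of $X$. Cram\'er's theorem \cite[Section 2.2]{DZ} states that
\[
\lim_{k\to\infty}\frac1k\log\P(\Sigma_k\ge\eta k)=\inf_{t\ge0}\bigl(\log\E[e^{tX}]-t\eta\bigr).
\]
The right side is concave in $\eta$, and finite near $0$ since $\P(X>0)>0$, so it is continuous at $0$. By (XM) we can therefore fix $\eta>0$ and $k$ with $(d-1)^k\P(\Sigma_k\ge\eta k)>1$. Starting from $v$, let the offspring of $x$ be its descendants $y$ at distance $k$ with $S(y)-S(x)\ge\eta k$. This Galton--Watson process is supercritical and does not depend on $\beta$. With positive probability it survives, and then some ray $v=x_0,x_1,\dots$ has $S(x_j)-S(v)\ge\eta j-(\eta+g)k$ for all $j$. In that case
\[
r\le\frac1{d\kappa}\sum_{j\ge0}e^{-b(\eta j-(\eta+g)k)}\le C,
\]
which proves \eqref{eq:eps}. For $b<0$ the same argument applies to $-S$, because (XR) gives
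\[
\P(-\Sigma_k\ge\eta k)=\E[e^{\beta_0\Sigma_k};\Sigma_k\ge\eta k]\ge\P(\Sigma_k\ge\eta k).
\]

By \eqref{eq:eps}, $q\ge\ep^2$. If $y$ is a descendant of $v$ at distance $j$, then $\pi(v)\ge\kappa^j\pi(y)$, since the algorithm can walk straight to $y$. There are at least $2^j$ such vertices, and their escape probabilities are independent. Hence $\P(\pi(v)<\ep\kappa^j)\le(1-\ep)^{2^j}$. For $\delta\le\ep$, take the largest $j$ with $\ep\kappa^j\ge\delta$. Larger $\delta$ are covered by the choice of $C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:return}]
Let $\delta=m^{-1/3}$, and call a vertex \emph{good} if all its children $w$ satisfy $\pi(w)\ge\delta$. The event that $v$ is first visited at time $t$ is independent of the marks below $v$. Summing over $v$ and $t<s+m$, we get from Lemma~\ref{lem:escape}
\begin{equation}\label{eq:bad}
\PP_\beta(V_0,\dots,V_{s+m-1}\text{ are not all good})\le C(s+m)e^{-cm^c}.
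\end{equation}

Now fix $\omega$ and a vertex $x$. The function $u(v)=P^v_\omega(V_t=x\text{ for some }t\ge0)$ takes values in $(0,1]$ and satisfies $E^v_\omega[u(V_1)]\le u(v)$. Let $v$ be good. Since $d\ge3$, it has a child $w$ whose subtree does not contain $x$. To reach $x$ from $w$ the algorithm must pass through $v$, so $u(w)\le(1-\delta)u(v)$. Thus, under $P^v_\omega$, the ratio $U=u(V_1)/u(v)$ has mean at most $1$, and $U\le1-\delta$ with probability at least $\kappa$. As $1-\sqrt{1-\delta}\ge\delta/2$,
\[
E^v_\omega\bigl[\sqrt U\bigr]=\tfrac12E^v_\omega\bigl[1+U-(1-\sqrt U)^2\bigr]\le1-\kappa\delta^2/8.
\]
Let $G$ be the event that $V_0,\dots,V_{m-1}$ are good. Iterating the last bound and using $u(x)=1$, we obtain
\[
P^x_\omega(G,\ V_t=x\text{ for some }t\ge m)=E^x_\omega[u(V_m);G]
\le E^x_\omega\bigl[\sqrt{u(V_m)};G\bigr]\le e^{-\kappa m^{1/3}/8}.
\]
Apply this with $x=V_s$, by the Markov property at time $s$, and add \eqref{eq:bad}.
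\end{proof}

\section{Regeneration times}\label{sec:reg}

Call $n\ge1$ a \emph{regeneration time} if $V_n\neq V_{n-1}$ and $e_n$ is tested at no other step. Equivalently, $n\in R_n$ and the event $D_n=\{e_j\ne e_n\text{ for all }j>n\}$ occurs. Let $\tau_1<\tau_2<\cdots$ be the regeneration times, let $\tau_0=0$, and put
\[
T_k=\tau_{k+1}-\tau_k,\qquad Y_k=S_{\tau_{k+1}}-S_{\tau_k},\qquad (T,Y)=(T_1,Y_1).
\]
Note that $|Y_k|\le gT_k$. The next proposition collects what the theorem requires.

\begin{proposition}\label{prop:reg}
For $\beta\in J$, all $\tau_k$ are finite $\PP_\beta$-almost surely, and the following hold.
\begin{enumerate}
\item The pairs $(T_k,Y_k)$, $k\ge0$, are independent, and those with $k\ge1$ have the same law.
\item $\PP_\beta(\tau_1>n)+\PP_\beta(T>n)\le Ce^{-cn^c}$ for all $n\ge1$.
\item $\EE_\beta[f(Y)]=\EE_\beta[e^{-\beta Y}f(-Y)]$ whenever $f(Y)$ is integrable.
\item $\EE_\beta[T]$ and $\EE_\beta[Y^2]$ are positive and continuous on $J$.
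\end{enumerate}
\end{proposition}

We first turn the return estimate into a bound on the wait for a regeneration.

\begin{lemma}\label{lem:wait}
For $m\ge1$ and $\beta\in J$,
\[
\PP_\beta(\text{there is no regeneration time in }[2,3m^2])\le Ce^{-cm^c}.
\]
\end{lemma}

\begin{proof}
Put $s_i=3im$. For $0\le i<m$, let $\theta_i$ be the first time in $(s_i,s_i+m]$ at which a new vertex is visited, with $\theta_i=\infty$ if there is none. When $\theta_i<\infty$, say that trial $i$ \emph{succeeds} if step $\theta_i+1$ is a move to a child, along an edge that is not tested again up to time $s_{i+1}$. Let $F_i$ be the event that $\theta_i<\infty$ and trial $i$ does not succeed. It is determined by $\Gamma_{s_{i+1}}$.

Given the history up to $\theta_i<\infty$, the marks below $V_{\theta_i}$ still have their original law. So the trial succeeds with conditional probability at least $\kappa q$, and
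\[
\PP_\beta(F_0\cap\dots\cap F_{m-1})\le(1-\kappa q)^m\le e^{-cm}.
\]
Let $L$ be the event that $V_t=V_s$ for some $s\le3m^2$ and $t\ge s+m$. By Lemma~\ref{lem:return}, $\PP_\beta(L)\le Cm^4e^{-cm^c}$.

It remains to find a regeneration time when neither $L$ nor $F_i$ occurs, for some $i<m$. In that case $V_{s_i+m}$ differs from $V_0,\dots,V_{s_i}$, so $\theta_i<\infty$ and trial $i$ succeeds. Step $n=\theta_i+1\in[2,3m^2]$ is then a move along an edge not tested before. If this edge were next tested at step $t+1$, we would have $V_t=V_n$ and $t\ge s_{i+1}\ge n+m$, so that $L$ would occur. Hence $n$ is a regeneration time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
\emph{Step 1: renewal.} Let $\xi_n$ record, for every $j\ge1$, the increment $S_{n+j}-S_n$ and whether $n+j$ is a regeneration time. We claim that there is a probability measure $Q_\beta$ such that
\begin{equation}\label{eq:renewal}
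\PP_\beta(A\cap D_n\cap\{\xi_n\in\cdot\})=q\,\PP_\beta(A)\,Q_\beta(\cdot)
\end{equation}
for all $n\ge1$ and all events $A\subset\{n\in R_n\}$ determined by $\Gamma_n$ and $S_1,\dots,S_n$.

Indeed, on $A\cap\{V_n=v\}$, step $n$ is the first entrance into the subtree of $v$. The quenched probability of this event therefore involves no mark below $v$. On $D_n$, all later tests are of edges below $v$, none of which was tested by time $n$. So the later regeneration times are decided by the later steps alone. By the Markov property, imposing $D_n\cap\{\xi_n\in\cdot\}$ multiplies the quenched probability by a function of the marks below $v$. The mark of $e_n$ does not enter this function, because $e_n$ is tested from $v$ with probability $1/d$ whatever its mark. The two factors are thus independent under $\P$. The mean of the second is a measure of total mass $q$ that depends on neither $v$ nor $n$. Summing over $v$ gives \eqref{eq:renewal}.

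For the same reason, if $n$ is a regeneration time, then the regeneration times up to $n$ are exactly the elements of $R_n$. In particular,
\[
\{\tau_k=n\}=\{n\in R_n,\ |R_n|=k\}\cap D_n .
\]
Summing \eqref{eq:renewal} over $n$ shows that, for $k\ge1$ and given $\tau_k<\infty$, the sequence $\xi_{\tau_k}$ has law $Q_\beta$ and is independent of $(T_i,Y_i)_{i<k}$. This sequence determines $(T_k,Y_k)$. Moreover, $Q_\beta$ is the law of $\xi_1$ given $\{\tau_1=1\}=B_1\cap D_1$, an event of probability at least $\kappa q$. Consequently
\[
\PP_\beta(T_k\ge3m^2\mid\tau_k<\infty)\le(\kappa q)^{-1}\,\PP_\beta(\text{no regeneration time in }[2,3m^2]).
\]
Lemma~\ref{lem:wait} bounds the right side, and also $\PP_\beta(\tau_1>3m^2)$. This proves that all $\tau_k$ are finite, as well as (1) and (2).

\emph{Step 2: the law of one piece.} For $n\ge1$ we have $\{\tau_1=1,\ T=n\}=B_{n+1}\cap D_{n+1}$. Integrate $e^{\lambda S_1}f(Y)$ over this event, for a continuous $f$, using \eqref{eq:renewal} once at time $1$ and once at time $n+1$. The factors $q$ cancel, and we find
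\begin{equation}\label{eq:piece}
Z_1(\lambda)\,\EE_\beta[f(Y);T=n]=\EE_\beta\bigl[e^{\lambda S_1}f(S_{n+1}-S_1);B_{n+1}\bigr].
\end{equation}
The choice $f(y)=e^{\lambda y}$ and Proposition~\ref{prop:fluct} give
\[
\EE_\beta[e^{\lambda Y};T=n]=\frac{Z_{n+1}(\lambda)}{Z_1(\lambda)}
=\frac{Z_{n+1}(-\beta-\lambda)}{Z_1(-\beta-\lambda)}
=\EE_\beta[e^{-\beta Y}e^{-\lambda Y};T=n].
\]
On $\{T=n\}$ the variable $Y$ is bounded, and a finite measure with compact support is determined by its Laplace transform. So (3) holds with both expectations restricted to $\{T=n\}$. Summing over $n$ proves (3).

Finally, take $\lambda=0$ in \eqref{eq:piece}. By the observation at the end of Section~\ref{sec:fluct}, $\EE_\beta[T;T=n]$ and $\EE_\beta[Y^2;T=n]$ are continuous in $\beta$. By (2), their sums over $n$ converge uniformly on $J$. Clearly $T\ge1$. Since $B_2$ occurs whenever the first two steps follow a fixed path away from the root, \eqref{eq:piece} also gives $\EE_\beta[Y^2;T=1]\ge\kappa^2\E[X^2]>0$. This proves (4).
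\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{The speed.} Fix $\beta\in\R$ and apply Proposition~\ref{prop:reg} with $J=\{\beta\}$. By the strong law of large numbers, almost surely $\tau_k/k\to\EE_\beta[T]$, $S_{\tau_k}/k\to\EE_\beta[Y]$ and $T_k/k\to0$. Since $|S_n-S_{\tau_k}|\le gT_k$ for $\tau_k\le n<\tau_{k+1}$, it follows that $S_n/n\to v_\beta=\EE_\beta[Y]/\EE_\beta[T]$ almost surely. The function
\[
f(y)=y-y\tanh(\beta y/2)=\frac{2y}{1+e^{\beta y}}
\]
satisfies $|f(y)|\le2|y|$ and $e^{-\beta y}f(-y)=-f(y)$. Hence $\EE_\beta[f(Y)]=0$ by Proposition~\ref{prop:reg}(3), which is the first formula in \eqref{eq:formula}. As $\EE_\beta[Y^2]>0$, part (3) of the theorem follows.

\emph{The Einstein relation.} Put $\sigma^2=\EE_0[Y^2]/\EE_0[T]\in(0,\infty)$ and take $J=[-\beta_0/2,\beta_0/2]$. From $|\tanh z-z|\le|z|^3/3$ and Proposition~\ref{prop:reg}(2), we get for $\beta\in J\setminus\{0\}$
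\[
\left|\frac{v_\beta}{\beta}-\frac{\EE_\beta[Y^2]}{2\,\EE_\beta[T]}\right|\le\frac{\beta^2}{24}\,\EE_\beta[Y^4]\le C\beta^2 .
\]
By Proposition~\ref{prop:reg}(4), $v_\beta/\beta\to\sigma^2/2$ as $\beta\to0$.

\emph{The variance.} It remains to prove part (1) with this value of $\sigma^2$. Let $\beta=0$, so that $\EE_0[Y]=0$. For $n\ge1$, put $N_n=\min\{k\ge1:\tau_k\ge n\}\le n$ and
\[
W_n=S_{\tau_{N_n}}-S_{\tau_1}=\sum_{k=1}^{n-1}Y_k\Ind_{\{\tau_k<n\}}.
\]
The event $\{\tau_k<n\}$ is determined by $T_0,\dots,T_{k-1}$. The summands are therefore orthogonal, and
\[
\EE_0[W_n^2]=\EE_0[Y^2]\sum_{k=1}^{n-1}\PP_0(\tau_k<n)=\sigma^2\,\EE_0[\tau_{N_n}-\tau_1].
\]
Both $\tau_1$ and $\tau_{N_n}-n$ lie between $0$ and $\max_{0\le k<n}T_k$, whose fourth moment is at most $Cn$. Hence
\[
\EE_0[\tau_{N_n}-\tau_1]=n+O(n^{1/4}),\qquad \|S_n-W_n\|_{L^2(\PP_0)}=O(n^{1/4}),
\]
and so $\EE_0[S_n^2]/n\to\sigma^2$.

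Lastly, Anscombe's theorem \cite[Section 1.3]{Gut} states the following: if $Y_1,Y_2,\dots$ are i.i.d.\ and centered with variance $s^2\in(0,\infty)$, and random integers $K_n$ satisfy $K_n/n\to\alpha$ in probability for a constant $\alpha\in(0,\infty)$, then $n^{-1/2}\sum_{k=1}^{K_n}Y_k$ converges in law to $\mathcal N(0,\alpha s^2)$. We apply it with $K_n=N_n-1$ and $\alpha=1/\EE_0[T]$. It shows that $W_n/\sqrt n$, and hence $S_n/\sqrt n$, converges in law to $\mathcal N(0,\sigma^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aid08} E. A\"{\i}d\'ekon, Transient random walks in random environment on a Galton--Watson tree, \emph{Probab. Theory Related Fields} \textbf{142} (2008), 525--559.

\bibitem{Aid14} E. A\"{\i}d\'ekon, Speed of the biased random walk on a Galton--Watson tree, \emph{Probab. Theory Related Fields} \textbf{159} (2014), 597--617.

\bibitem{Aldous} D. Aldous, A Metropolis-type optimization algorithm on the infinite tree, \emph{Algorithmica} \textbf{22} (1998), 388--412.

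\bibitem{AGSS} S. Andres, N. Gantert, D. Schmid and P. Sousi, Biased random walk on dynamical percolation, arXiv:2301.05208.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{FS} A. Faggionato and V. Silvestri, Random walks on quasi one dimensional lattices: large deviations and fluctuation theorems, arXiv:1401.2256.

\bibitem{Gal} G. Gallavotti, Extension of Onsager's reciprocity to large fields and the chaotic hypothesis, \emph{Phys. Rev. Lett.} \textbf{77} (1996), 4334--4337.

\bibitem{Gut} A. Gut, \emph{Stopped Random Walks: Limit Theorems and Applications}, 2nd ed., Springer, 2009.

\bibitem{KPP} M. Keller, Y. Pinchover and F. Pogorzelski, Optimal Hardy inequalities for Schr\"odinger operators on graphs, \emph{Comm. Math. Phys.} \textbf{358} (2018), 767--790.

\bibitem{LR} J. L. Lebowitz and H. Rost, The Einstein relation for the displacement of a test particle in a random environment, \emph{Stochastic Process. Appl.} \textbf{54} (1994), 183--196.

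\bibitem{LS} J. L. Lebowitz and H. Spohn, A Gallavotti--Cohen-type symmetry in the large deviation functional for stochastic dynamics, \emph{J. Stat. Phys.} \textbf{95} (1999), 333--365.

\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres, Biased random walks on Galton--Watson trees, \emph{Probab. Theory Related Fields} \textbf{106} (1996), 249--264.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{MZ} P. Maillard and O. Zeitouni, Performance of the Metropolis algorithm on a disordered tree: The Einstein relation, \emph{Ann. Appl. Probab.} \textbf{24} (2014), 2070--2090.

\bibitem{MK} N. Merhav and Y. Kafri, Statistical properties of entropy production derived from fluctuation theorems, \emph{J. Stat. Mech.} (2010), P12022.

\bibitem{PSS} Y. Peres, A. Stauffer and J. E. Steif, Random walks on dynamical percolation: mixing times, mean squared displacement and hitting times, \emph{Probab. Theory Related Fields} \textbf{162} (2015), 487--530.

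\bibitem{PZ} Y. Peres and O. Zeitouni, A central limit theorem for biased random walks on Galton--Watson trees, \emph{Probab. Theory Related Fields} \textbf{140} (2008), 595--629.

\end{thebibliography}

\end{document}
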